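# Optimal decompositions of gammoids in almost-linear time, and an extension to induced matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichter, Moseley and Pruhs reduce a $k$-colorable gammoid, in polynomial time, to a partition matroid with parts of size at most $2k-2$. We show that this is the case $b=1$ of an exact trade-off. Every $k$-colorable gammoid has a partition into parts of size at most $\lceil (2k-2)/(2b-1)\rceil$ whose transversals are all $b$-colorable. This is optimal for all $k\ge2$ and $b\ge1$, and the partition can be found in deterministic almost-linear time. We also extend the partition reduction, with the tight bound $2k-1$, to all minors of matroids induced from graphic matroids through digraphs. Finally, we show that no bound depending only on $k$ holds for strongly base orderable matroids.

## 1. Introduction

Let $M$ be a matroid on $S$ with rank function $r$. A set is *$k$-colorable* if it is a union of $k$ independent sets, and $M$ is $k$-colorable if $S$ is. A matroid $K$ on $S$ is a *reduction* of $M$ if every independent set of $K$ is independent in $M$.

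Given a partition of $S$, a set is *rainbow* if it has at most one element in each part. The partition is a *$b$-decomposition* if every rainbow set is $b$-colorable. Its *width* is the size of its largest part. A $1$-decomposition is called a *partition reduction*. If $M$ has coloring number $k$, a $b$-decomposition of width $s$ is a $(b,s/k)$-decomposition in the sense of Im, Moseley and Pruhs [9].

### Previously known results

- Bérczi, Schwarcz and Yamaguchi [4] proved that $k$-colorable gammoids ($k\ge 2$) have partition reductions of width $2k-2$. For graphic matroids they obtained $2k-1$. Both bounds are tight. For truncations of graphic matroids their results give $2k$.
- Im, Moseley and Pruhs [9] found $18$-decompositions of width $k$ for gammoids in polynomial time.
- Leichter, Moseley and Pruhs [11] achieved width $2k-2$ for gammoids in polynomial time. This factor-two reduction is still the one used in recent applications [2, 6].
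- Cutting each of these parts into $b$ pieces gives a $b$-decomposition of width $\lceil(2k-2)/b\rceil$. I know of no better previous bound. The trivial lower bound is $k/b$.
- General matroids need not have partition reductions of width $O(k)$ [1, 12]. The examples are binary projective geometries, for which $k$ tends to infinity. For fixed $k$, Bérczi and Schwarcz [3] showed that *rank-preserving* reductions can require unbounded width.

### New results

Let $m$ be the size of the digraph representing the gammoid.

**Theorem 1.** *Let $k\ge2$ and $b\ge1$. Every $k$-colorable gammoid has a $b$-decomposition of width at most*
$$s=\left\lceil\frac{2k-2}{2b-1}\right\rceil .$$
*It can be computed with one maximum flow computation and $O(m\log^2m)$ further time, and hence deterministically in time $m^{1+o(1)}$. For all such $k$ and $b$, some $k$-colorable gammoid has no $b$-decomposition of smaller width.*

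For $b=1$ this is the main theorem of [11], whose width cannot be lowered, with almost-linear time in place of polynomial time. For $b=2$ the width drops from $k-1$ to about $2k/3$. In general the loss relative to $k/b$ drops from $2$ to $1+1/(2b-1)$.

As a consequence, ordinary partition reductions beat the factor $2$ in capacitated networks, which are defined in Section 2.

**Corollary 2.** *Let $M$ be the gammoid of a capacitated network, and suppose that $M$ is $k$-colorable, where $k\ge2$. In time $m^{1+o(1)}$ one can find a partition reduction of width at most*

1. *$k+\lceil (k-2)/(2b-1)\rceil$ if all capacities are multiples of $b$, and this is tight;*
2. *$k+\lceil (3k-2)/(2b-1)\rceil$ if all capacities are at least $b^2$.*

Next we enlarge the class of matroids. A gammoid is a matroid induced through a digraph from a *free* matroid on the sinks. We allow any graphic matroid on the sinks, and we allow minors. The resulting class contains all gammoids, graphic matroids and hypergraphic matroids, and it is closed under unions and truncations.

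**Theorem 3.** *Let $M$ be a $k$-colorable minor of a matroid induced through a digraph from a graphic matroid. Then $M$ has a $k$-colorable graphic reduction. Consequently it has a partition reduction of width at most $2k-1$, which is tight for this class. Both reductions can be computed in polynomial time from the digraph, the graph, and the deleted and contracted sets.*

For induced matroids, applying the two known reductions in succession would give width about $4k$. Theorem 3 shows that the digraph costs nothing.

The other natural generalization of gammoids is the class of strongly base orderable matroids. No extension to that class is possible.

**Theorem 4.** *Let $k\in\{2,3\}$ and let $n$ be a positive multiple of $12$. There is a $k$-colorable matroid on $n$ elements such that every restriction to at most $2n/3$ elements is a gammoid, but every partition reduction has width greater than $n/30000$. For $k=3$ this matroid is strongly base orderable.*

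Throughout we use Edmonds' theorem [7]: a set $Y$ is $k$-colorable if and only if $|X|\le k\,r(X)$ for all $X\subseteq Y$. Moreover, a coloring or a violating set can be found in polynomial time. Other standard facts about matroids are in [13, 14].

## 2. Proof of Theorem 1

### 2.1 Networks

A *network* consists of a digraph $(V,A)$, a sink $\tau\in V$, positive integer arc capacities $u$, and a set $S$ of elements placed at nodes other than $\tau$. Several elements may share a node. Put $m=|V|+|A|+|S|$. For $Y\subseteq S$, let $Y_v$ be the set of elements of $Y$ at node $v$, and let $Y_U=\bigcup_{v\in U}Y_v$.

For a positive integer $c$, call $Y$ *$c$-routable* if some integral flow $0\le f\le cu$ has net outflow $|Y_v|$ at every $v\ne\tau$. By the max-flow min-cut theorem, this is equivalent to
$$|Y_U|\le c\,u(\delta^+(U))\qquad\text{for all }U\subseteq V\setminus\{\tau\}.\tag{1}$$
The $1$-routable sets are the independent sets of a gammoid. Its rank function is
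$$r(X)=\min_{U\subseteq V\setminus\{\tau\}}\big(|X\setminus X_U|+u(\delta^+(U))\big).$$

A gammoid given by vertex-disjoint paths, as in [11], is converted to this form in linear time. Replace each vertex $v$ by an arc $v^-v^+$ and each arc $vw$ by $v^+w^-$. Add an arc $z^+\tau$ for each sink $z$. Place each source element $v$ at $v^-$, and set $u\equiv1$.

*A set is $c$-colorable if and only if it is $c$-routable.* In one direction, add the flows of the color classes. In the other, (1) and the rank formula give $|X|\le c\,r(X)$ for all $X\subseteq Y$, and Edmonds' theorem applies.

We may discard loops of the digraph and cap the capacities at $|S|$. If $b\ge\min(k,|S|)$, the partition into singletons works. If $k>|S|$, we may lower $k$ to $|S|$. So assume $b<k\le|S|$.

### 2.2 Splitting packets

Put $g=bs-k$. The inequality $(2b-1)s\ge2k-2$ is equivalent to
$$s\le 2g+2.\tag{2}$$
Since $s\ge1$ and $g$ is an integer, it follows that $g\ge0$.

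The algorithm creates *labels*. Each label comes with $s$ *tokens* bearing that label. Every element will receive its own token, and the elements with a common label will form a part. The width is therefore at most $s$.

A *packet* is a set of tokens bearing at most $b$ distinct labels. The next lemma is the core of the proof.

**Lemma 5.** *Let $0\le w_1,w_2\le k-1$ be integers with $w=w_1+w_2-k\ge0$. Let $P$ be a packet of size $w$, and let $N$ consist of the $bs$ tokens of $b$ new labels. Then $P\cup N$ contains two disjoint packets of sizes $w_1$ and $w_2$.*

*Proof.* Sort $P$ by label into piles $P_1,\dots,P_b$, some of which may be empty. Sort $N$ into piles $N_1,\dots,N_b$ of size $s$. In total there are $w+bs=w_1+w_2+g$ tokens. Define the packets
$$R_j=N_1\cup\dots\cup N_j\cup P_{j+1}\cup\dots\cup P_b\qquad(0\le j\le b).$$
Their sizes are nondecreasing, with $|R_0|=w<w_1$ and $|R_b|=bs>w_1$. Let $j\ge1$ be the least index with $|R_j|\ge w_1$.

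*Case 1: $|P_j|\ge g+1$.* By (2),
$$|R_j|=|R_{j-1}|+s-|P_j|\le(w_1-1)+(2g+2)-(g+1)=w_1+g.$$
Thus the complement of $R_j$ has at least $w_2$ tokens. It consists of $b$ piles, so it is a packet. Trim $R_j$ and its complement to the required sizes.

*Case 2: $|P_j|\le g$.* Discard $P_j$. We have $|R_j\setminus N_j|\le|R_{j-1}|<w_1\le|R_j|$. So $R_j\setminus N_j$, together with a suitable subset of $N_j$, is a packet of size exactly $w_1$. There remain $w_2+g-|P_j|\ge w_2$ tokens. They lie in the $b$ piles $P_1,\dots,P_{j-1},N_j,\dots,N_b$, so they contain the second packet. ∎

**Lemma 6.** *Let $w,w_1,\dots,w_t\in\{0,\dots,k-1\}$ satisfy $\sum_iw_i=w+dk$ for an integer $d$. Then $d\ge0$. From any packet of size $w$ and $bd$ new labels, one can form disjoint packets of sizes $w_1,\dots,w_t$.*

*Proof.* We have $dk\ge-w>-k$, so $d\ge0$. Use induction on $t$; the case $t=0$ is trivial.

If $w_t\le w$, take any $w_t$ tokens from the packet. Continue with the remaining $w-w_t$ tokens and the same $d$.

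If $w_t>w$, then $d\ge1$ and $w'=w+k-w_t$ lies in $\{1,\dots,k-1\}$. Lemma 5 uses $b$ new labels to produce disjoint packets of sizes $w_t$ and $w'$. Continue with the second packet, noting that $\sum_{i<t}w_i=w'+(d-1)k$. ∎

### 2.3 The algorithm

**Step 1: find a flow.** Compute an integral flow $0\le f\le ku$ that routes $S$.

**Step 2: cancel cycles.** This step follows [11]. Call an arc $a$ *fractional* if $k\nmid f(a)$. While the fractional arcs contain a cycle of the underlying undirected multigraph, push flow around it until one of its arcs stops being fractional. The bounds $0$ and $ku(a)$ are multiples of $k$, so $f$ stays feasible. At the end the fractional arcs form a forest on $V$.

Root every component of the forest, choosing $\tau$ as the root of its component. For a non-root $v$, let $a_v$ be the arc joining $v$ to its parent. Put $\varepsilon_v=1$ if $a_v$ leaves $v$, and $\varepsilon_v=-1$ if it enters $v$. There are unique integers $q(a_v)$ and $w(v)$ with
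$$f(a_v)=k\,q(a_v)+\varepsilon_vw(v),\qquad1\le w(v)\le k-1.$$
The numbers $q(a_v)$ and $q(a_v)+\varepsilon_v$ are the floor and ceiling of $f(a_v)/k$, in some order. Hence both lie in $[0,u(a_v)]$.

For all other arcs put $q(a)=f(a)/k$, and for roots put $w(v)=0$. Let $d(v)$ be the net outflow of $q$ at $v$. Flow conservation for $f$ now reads
$$|S_v|+\sum_{x\text{ child of }v}w(x)=w(v)+k\,d(v)\qquad(v\ne\tau).\tag{3}$$

**Step 3: distribute tokens from the roots down.** Give each root other than $\tau$ the empty packet. Give each child $v$ of $\tau$ a packet of size $w(v)$, made from $\lceil w(v)/s\rceil\le b$ new labels.

Once a node $v\neq\tau$ has received its packet of size $w(v)$, apply Lemma 6 to equation (3). Using $b\,d(v)$ new labels, it produces disjoint packets as follows:

- a packet of size $w(x)$ for each child $x$;
- a packet of size $1$ for each element of $S_v$.

Hand these out and continue with the children. In the end every element holds a token. Output the partition by labels.

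### 2.4 Correctness

Let $Y$ be rainbow, so the tokens held by its elements have distinct labels. For a non-root $v$, let $y(v)$ be the number of these tokens that were in the packet given to $v$. For roots put $y(v)=0$. A packet has at most $b$ labels, so $0\le y(v)\le b$.

Every token handed out at $v\ne\tau$ either was in the packet of $v$ or bears one of the $b\,d(v)$ labels created at $v$. Therefore
$$|Y_v|+\sum_{x\text{ child of }v}y(x)\le y(v)+b\,d(v).\tag{4}$$

Define $F(a_v)=b\,q(a_v)+\varepsilon_vy(v)$ on forest arcs, and $F(a)=b\,q(a)$ on all other arcs. The value $F(a_v)$ lies between $b\,q(a_v)$ and $b(q(a_v)+\varepsilon_v)$. Hence $0\le F\le bu$.

The net outflow of $F$ at $v\ne\tau$ is
$$b\,d(v)+y(v)-\sum_{x\text{ child of }v}y(x),$$
which is at least $|Y_v|$ by (4). Summing over any $U\subseteq V\setminus\{\tau\}$ gives
$$|Y_U|\le F(\delta^+(U))\le b\,u(\delta^+(U)).$$
By (1), $Y$ is $b$-routable, and so it is $b$-colorable.

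### 2.5 Running time

Step 1 is one maximum flow computation with polynomially bounded integer capacities. By van den Brand et al. [5], it takes deterministic time $m^{1+o(1)}$.

Step 2 takes time $O(m\log m)$ with dynamic trees [15], as in [10, §4]. Insert the fractional arcs one at a time. When an arc closes a cycle, cancel the cycle with a path-minimum query and a path update, and remove the arcs that stop being fractional. Each arc is linked and cut at most once.

For Step 3, summing (3) over all $v\ne\tau$ gives
$$|S|=k\sum_{v\ne\tau}d(v)+\sum_{v\text{ child of }\tau}w(v).$$
Since $b<k$, at most $|S|$ labels are created.

Store each packet as a sequence of (label, count) pairs in a balanced tree with subtree sizes and sums. In Lemma 5 we have $|R_j|=w+js-\sum_{i\le j}|P_i|$, so $j$ can be found by binary search. The two packets are then formed with $O(1)$ splits and concatenations. Each inductive step of Lemma 6 thus costs $O(\log^2m)$, plus $O(1)$ per new label. There are at most $|V|+|S|$ such steps in total.

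### 2.6 Optimality

Take $k$ nodes, each holding a *class* of $k-1$ elements. Join each of them to a hub by an arc of capacity $1$, and join the hub to $\tau$ by an arc of capacity $k-1$. This gammoid is $k$-colorable and has rank $k-1$. Each class has rank $1$.

Consider a $b$-decomposition of width $s'$. Each class meets at most $b$ parts, since $b+1$ parallel elements are not $b$-colorable. There are at most $b(k-1)$ nonempty parts, since no larger set is $b$-colorable.

As $b(k-1)<bk$, either some class meets fewer than $b$ parts, or two classes meet a common part. In both cases there are two classes that together meet at most $2b-1$ parts. Hence $2k-2\le(2b-1)s'$, that is, $s'\ge s$. This completes the proof of Theorem 1. ∎

## 3. Capacitated networks

*Proof of Corollary 2.* Let $M'$ be the gammoid of the same network with capacities $u'=\lfloor u/b\rfloor$. Since $bu'\le u$, every $b$-colorable set of $M'$ is independent in $M$. So every $b$-decomposition of $M'$ is a partition reduction of $M$.

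In case 1 we have $u=bu'$, so $M'$ is $bk$-colorable. Theorem 1 gives width at most
$$\left\lceil\frac{2bk-2}{2b-1}\right\rceil=k+\left\lceil\frac{k-2}{2b-1}\right\rceil.$$
For tightness, take the network of Section 2.6 with parameter $bk$ and multiply its capacities by $b$. The result is $k$-colorable. Its partition reductions are exactly the $b$-decompositions of the original gammoid.

In case 2 we have $u'\ge b$, so $u<bu'+b\le(b+1)u'$. Thus $M'$ is $(b+1)k$-colorable, and Theorem 1 gives width at most
$$\left\lceil\frac{2(b+1)k-2}{2b-1}\right\rceil=k+\left\lceil\frac{3k-2}{2b-1}\right\rceil.\qquad∎$$

This improves the list coloring application of [4, 11] when capacities are large. By Galvin's theorem [8], the intersection of two partition matroids of width at most $s$ can be colored from any lists of size $s$. So for two $k$-colorable network gammoids with capacities at least $b^2$, lists of size $k+\lceil(3k-2)/(2b-1)\rceil$ suffice. The earlier reductions require lists of size $2k-2$.

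## 4. Proof of Theorem 3

Let $D$ be a digraph, and let $N$ be a matroid on a set of vertices called *terminals*. Place the elements of $S$ at vertices of $D$, with repetitions allowed. A set $I\subseteq S$ is independent in the *induced matroid* if there are $|I|$ vertex-disjoint paths from the locations of its elements to an independent set of $N$. It is classical that this defines a matroid [13].

Let $K_1,K_2$ be matroids on disjoint sets, with non-loop elements $e_1,e_2$. Their *series connection* replaces $e_1,e_2$ by a single element $p$. Its independent sets are obtained from those of $K_1\oplus K_2$ that contain at most one of $e_1,e_2$, by renaming that element $p$.

Call a class of matroids *closed* if it is closed under minors, direct sums, adding parallel elements, and series connections. Graphic matroids form a closed class. Indeed, if $e_i=u_iv_i$, the series connection is obtained by deleting both edges, identifying $v_1$ with $v_2$, and adding $p=u_1u_2$.

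We prove a more general statement.

**Theorem 7.** *Let $\mathcal C$ be a closed class. Every $k$-colorable minor of a matroid induced from a member of $\mathcal C$ has a $k$-colorable reduction in $\mathcal C$.*

We will twice use the following observation. Call a set $T$ *tight* in a $k$-colorable matroid $K$ if $|T|=k\,r_K(T)$. Each class of a $k$-coloring then meets $T$ in a basis of $T$. Hence the same coloring is valid for $K|T\oplus K/T$, which is a reduction of $K$.

**Lemma 8.** *Let $K\in\mathcal C$ be a $k$-colorable matroid on $S$, and let $Q\subseteq S$ with $|Q|\le k$. There is a $k$-colorable $K'\in\mathcal C$ on $S$ in which the elements of $Q$ are pairwise parallel, and which has the following property.*

> (†) *For every independent set $I'$ of $K'$ with $|I'\cap Q|\le1$, there is an independent set $I$ of $K$ with $I\setminus Q=I'\setminus Q$ and $|I\cap Q|=|I'\cap Q|$.*

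*Proof.* The case $|Q|\le1$ is trivial, and the relation (†) is transitive. So it suffices to perform one step: given a nonempty set $B\subsetneq Q$ of pairwise parallel elements and an element $e\in Q\setminus B$, make $B+e$ pairwise parallel.

Form $L$ from $K$ by deleting $e$ and adding it back parallel to $B$. Then $L\in\mathcal C$. It satisfies (†), because $e$ can be replaced by an element of $B$. If $L$ is $k$-colorable, we are done.

Otherwise some set $X$ has $|X|>k\,r_L(X)$. Taking its closure, we may assume that $X$ is a flat of $L$. Since $L\setminus e=K\setminus e$ is $k$-colorable, we have $e\in X$, and therefore $B\subseteq X$.

Put $T=X-e$. Then $r_K(T)=r_L(X)$, so $|T|\ge k\,r_K(T)$. Thus $T$ is tight in $K$, and
$$K^\circ=K|T\oplus K/T$$
is a $k$-colorable reduction of $K$. The set $B$ lies in the first summand and $e$ lies in the second.

Delete all but one element of $B$, and take the series connection of the two summands at that element and $e$. Replace the new element $p$ by parallel copies named by the elements of $B+e$. Call the result $K'$. It belongs to $\mathcal C$. Its independent sets are:

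- the independent sets of $K^\circ$ that avoid $B+e$;
- the sets obtained from an independent set of $K^\circ$ with exactly one element in $B+e$, by replacing that element with any element of $B+e$.

This description gives (†).

Finally, take a $k$-coloring of $K^\circ$. The elements of $B$ have distinct colors, and $|B|<k$. Permute the colors in the second summand so that the color of $e$ does not occur on $B$. Each color class now has at most one element in $B+e$, so it is independent in $K'$. ∎

*Proof of Theorem 7.* First suppose that $M$ itself is induced from $N\in\mathcal C$. By attaching a new out-neighbor to each terminal and moving $N$ there, we may assume that terminals hold no elements and have no outgoing arcs.

Superimpose the path systems of $k$ color classes. Cancel the directed cycles of the resulting flow, and decompose it into paths $P_e$, one for each $e\in S$. The path $P_e$ runs from the location of $e$ to a terminal $z(e)$. The union of the paths is acyclic, and every vertex lies on at most $k$ of them.

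Let $K$ be the matroid on $S$ in which each $e$ is a copy of the element $z(e)$ of $N$. Then $K\in\mathcal C$. Cycle canceling did not change the number of paths ending at any terminal, so $K$ is $k$-colorable.

We process the vertices in reverse topological order of the union of the paths, starting with all terminals already processed. Let $W$ be the set of processed vertices. It meets each $P_e$ in a final segment; let $p(e)$ be the first vertex of that segment. We maintain a $k$-colorable $K\in\mathcal C$ with the following invariant.

> For every independent set $I$ of $K$, there are $|I|$ disjoint paths in $D[W]$ from the vertices $p(e)$, $e\in I$, to an independent set of $N$.

The invariant holds initially. To process a vertex $v$, apply Lemma 8 with $Q=\{e:v\in P_e\}$ to obtain $K'$. For $e\in Q$, the vertex $p(e)$ changes from an out-neighbor of $v$ to $v$ itself. The other vertices $p(e)$ do not change.

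Let $I'$ be independent in $K'$. Then $|I'\cap Q|\le1$. Take $I$ from (†), together with its paths in $D[W]$. If $I'\cap Q=\emptyset$, then $I=I'$ and these paths suffice. Otherwise, prepend $v$ to the path of the unique element of $I\cap Q$, and assign this path to the element of $I'\cap Q$. Since $v\notin W$, the paths remain disjoint. So the invariant holds for $K'$ and $W+v$.

At the end, $p(e)$ is the location of $e$. The invariant then says that $K$ is a reduction of $M$.

Now consider minors. Deletion just removes elements, so we may write $M=M_1/J$, where $M_1$ is induced from $N$ and $J$ is independent in $M_1$. Replace each element of $J$ by $k$ copies at the same vertex, and let $T$ be the set of all these copies. The resulting induced matroid $M_2$ is $k$-colorable: add one copy of $J$ to each color class of $M$.

Let $K\in\mathcal C$ be a $k$-colorable reduction of $M_2$. Then
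$$|J|=|T|/k\le r_K(T)\le r_{M_2}(T)=|J|.$$
So $T$ is tight in $K$, and $K/T$ is $k$-colorable. A basis of $T$ in $K$ is also a basis of $T$ in $M_2$. Hence $K/T$ is a reduction of $M_2/T=M$. ∎

*Proof of Theorem 3.* Theorem 7 gives a multigraph with edge set $S$ that is a union of $k$ forests, and all of whose forests are independent in $M$.

We finish with the argument of [4]. Every nonempty subgraph has a vertex of degree at most $2k-1$. Repeatedly remove such a vertex and make its remaining edges a part. Every cycle has two edges in the part of its first removed vertex, so every rainbow set is a forest. The bound is tight already for the complete graph on $2k$ vertices [4].

It remains to check the running time. Independence of a set $I$ in an induced matroid can be tested by matroid intersection of $N$ with the gammoid of terminal sets linkable from $I$. A flow computation then supplies the paths. Edmonds' algorithm provides the initial coloring and the sets $X$ in Lemma 8. There are at most $|S|$ steps of that lemma per vertex, each an explicit operation on a graph with $|S|$ edges. For minors, we may assume $k\le|S|$, so copying $J$ enlarges the instance only polynomially. ∎

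## 5. Proof of Theorem 4

We use a random expanding set system to define a matroid that is locally the dual of a transversal matroid. The idea of obtaining local consistency from expansion is familiar from proof complexity.

### 5.1 The set system

Let $|S|=n$ and $t=n/12$. Choose $15n$ independent, uniformly random sequences in $S^{120}$, and let $C_i$ be the set of entries of the $i$th sequence. For a set $J$ of indices, write $C(J)=\bigcup_{i\in J}C_i$. We claim that with positive probability both of the following hold.

- **(a)** $|C(J)|>10|J|$ whenever $1\le|J|\le t$.
- **(b)** For every partition of $S$ of width at most $n/30000$, some $C_i$ is rainbow.

Using $\binom aj\le(\mathrm ea/j)^j$, the probability that (a) fails is at most
$$\sum_{j=1}^t\binom{15n}{j}\binom n{10j}\left(\frac{10j}n\right)^{120j}\le\sum_{j=1}^t\left[150\,\mathrm e^{11}\left(\frac{10j}n\right)^{109}\right]^j<\frac1{39}.$$
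The last step uses $10j/n\le5/6$ and $150\,\mathrm e^{11}(5/6)^{109}<1/40$.

For (b), repeatedly merge two parts of size at most $n/30000$ for as long as possible. This leaves at most $30000$ parts, each of size at most $n/15000$. A set that is rainbow for the merged partition is rainbow for the original one, so it suffices to treat merged partitions.

There are at most $30000^n$ such partitions. For a fixed one, a random sequence has two entries in the same part with probability at most $\binom{120}2/15000<1/2$. So (b) fails with probability at most $(30000/2^{15})^n<0.92$.

The two failure probabilities sum to less than $1$. Fix a system satisfying (a) and (b).

### 5.2 The matroid

For $X\subseteq S$ and $|J|\le2t$, put
$$\sigma_X(J)=|C(J)\setminus X|-|J|.$$
Call $I$ *free* if $\sigma_I(J)\ge0$ for all $J$ with $|J|\le2t$. Call $I$ *independent* if it is free and $|I|\le n/k$. Subsets of independent sets are independent, and the empty set is free by (a).

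**Small restrictions are gammoids.** Fix $W\subseteq S$ with $|W|\le2n/3=8t$. If $X\subseteq W$ and $t\le|J|\le2t$, then (a) gives
$$\sigma_X(J)>10t-8t-2t=0.\tag{5}$$
Choose $J_W$ to minimize $\sigma_W$ over index sets of size at most $2t$. Then $\sigma_W(J_W)\le\sigma_W(\emptyset)=0$, so $|J_W|<t$ by (5).

Suppose that $I\subseteq W$ and $\sigma_I(J)<0$. By (5) we have $|J|<t$, so $|J\cup J_W|\le2t$. Moreover,
$$\sigma_I(J\cap J_W)+\sigma_W(J\cup J_W)\le\sigma_I(J)+\sigma_W(J_W).$$
To see this, note that the cardinalities of the index sets cancel, and compare the contributions of each element. For elements outside $W$, use submodularity of coverage. For elements of $W\setminus I$, use $C(J\cap J_W)\subseteq C(J)$. Elements of $I$ contribute nothing.

By the choice of $J_W$, it follows that $\sigma_I(J\cap J_W)<0$. So a set $I\subseteq W$ is free if and only if $\sigma_I$ is nonnegative on all subsets of $J_W$. By Hall's theorem, this says that $(C_i)_{i\in J_W}$ has a system of distinct representatives avoiding $I$.

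Such a system exists for $I=\emptyset$. Hence the free subsets of $W$ are exactly the subsets of $W$ that are independent in the dual of the transversal matroid of $(C_i)_{i\in J_W}$. Duals of transversal matroids are gammoids, by the theorem of Ingleton and Piff, and gammoids are closed under restriction and truncation [13]. So the independent subsets of $W$ form a gammoid.

**The independent sets form a matroid.** It suffices to check the exchange axiom for pairs $I,I'$ with $|I\setminus I'|=1$ and $|I'\setminus I|=2$ [14, Theorem 39.1]. For such a pair, $|I\cup I'|\le n/2+1\le2n/3$. The axiom therefore holds by the previous step.

**The matroid is $k$-colorable.** Let $|W|\le2n/3$. By (a),
$$0\ge\sigma_W(J_W)\ge9|J_W|-|W|,$$
so $|J_W|\le|W|/9$. Removing a system of distinct representatives of $(C_i)_{i\in J_W}$ from $W$ leaves a free set. Hence
$$r(W)\ge\min\{n/k,\ 8|W|/9\}\ge|W|/k.$$
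When $|W|=2n/3$ we have $8|W|/9>n/2$, so $r(W)=n/k$. Every larger set $X$ therefore has $r(X)=n/k\ge|X|/k$. Edmonds' theorem now gives a $k$-coloring.

**Conclusion.** Every $C_i$ is dependent, because $\sigma_{C_i}(\{i\})=-1$. By (b), every partition reduction has width greater than $n/30000$.

If $k=3$, the union of any two bases has at most $2n/3$ elements. The restriction to that union is a gammoid, and gammoids are strongly base orderable [14, Chapter 42]. Since strong base orderability is a condition on pairs of bases, the whole matroid is strongly base orderable. ∎
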